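\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}

\title{Spanning trees of subpolynomial maximum degree\\ in randomly perturbed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the threshold at which an $n$-vertex graph of linear minimum degree, perturbed by $G(n,p)$, contains a prescribed spanning tree of maximum degree $\Delta$, when $\Delta\to\infty$ and $\Delta=n^{o(1)}$. This is the range left open between the theorems of Krivelevich, Kwan and Sudakov [\emph{SIAM J. Discrete Math.}, 2017] and of Joos and Kim [\emph{Random Structures Algorithms}, 2020]. The behaviour changes near $\Delta=e^{\sqrt{\log n}}$. Below this point the threshold for $np$ is $\Delta/\log\Delta$, and above it the threshold is $k^{-1}\max\{n^{1/(k+1)},\Delta^{k+1}/n\}$, where $k=\lfloor\log n/\log\Delta\rfloor$. The proof combines a decomposition of an arbitrary tree with a non-neighbourhood argument adapted from Mao, Yuan and Zhou.
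\end{abstract}

\section{Introduction}

Finding a given spanning tree in a graph is a basic problem of both extremal and probabilistic graph theory. Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS01} showed that an $n$-vertex graph of minimum degree $(1/2+\eps)n$ contains every spanning tree of maximum degree at most $cn/\log n$, where $c=c(\eps)>0$. In the binomial random graph $G(n,p)$, the threshold for trees of maximum degree $\Delta$ is $\log n/n$ when $\Delta$ is bounded, by Montgomery~\cite{Mon19}. It is $\Delta\log n/n$ when $n^{\eps}\le\Delta\le n/\log n$, by Krivelevich~\cite{Kri10}.

Bohman, Frieze and Martin~\cite{BFM03} proposed combining the two settings. One takes a graph $H$ on $n$ vertices with $\delta(H)\ge\alpha n$, for a fixed $\alpha\in(0,1/2)$, and asks which structures appear in the \emph{randomly perturbed graph} $H\cup G(n,p)$. They proved that $p=C(\alpha)/n$ gives a Hamilton cycle \emph{with high probability} (\emph{w.h.p.}), that is, with probability $1-o(1)$.

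For spanning trees in this model, two ranges of the maximum degree are understood. Krivelevich, Kwan and Sudakov~\cite{KKS17} proved that, for fixed $\Delta$, a given tree appears w.h.p.\ once $p\ge C(\alpha,\Delta)/n$. This was later extended to all such trees simultaneously~\cite{BHKMPP19} and to digraphs~\cite{MP26}. At the other end, Joos and Kim~\cite{JK20} settled polynomial degrees. For each fixed $k$ there is $M=M(\alpha,k)$ such that, if $n^{1/(k+1)}\le\Delta<\min\{n^{1/k},n/(M\log n)\}$, then
\begin{equation}\label{eq:JK}
np\ge M\max\{n^{1/(k+1)},\Delta^{k+1}/n\}
\end{equation}
suffices, and this is best possible up to the value of $M$. Since the constants depend on $\Delta$ in the first result and on $k$ in the second, the two leave the following open.

\begin{question}\label{q:main}
What is the threshold for a spanning tree of maximum degree $\Delta$ in $H\cup G(n,p)$ when $\Delta\to\infty$ and $\Delta=n^{o(1)}$?
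\end{question}

We answer this question throughout its range. Let $k:=\lfloor\log n/\log\Delta\rfloor$, so that $\Delta^k\le n<\Delta^{k+1}$, and define
\[
\tau=\tau(n,\Delta):=
\begin{cases}
\dfrac{\Delta}{\log\Delta}&\text{if }k\ge\log\Delta,\\[3mm]
\dfrac1k\max\Bigl\{n^{1/(k+1)},\dfrac{\Delta^{k+1}}{n}\Bigr\}&\text{if }k<\log\Delta.
\end{cases}
\]
Logarithms are natural, and the two cases meet at $\log\Delta=\sqrt{\log n}+O(1)$.

\begin{theorem}\label{thm:main}
For every $\alpha\in(0,1/2)$ there are $C,c>0$ such that the following hold whenever $\Delta=\Delta(n)\to\infty$ and $\Delta\le n^{1/3}$.
\begin{enumerate}
\item If $np\ge C\tau(n,\Delta)$, then for every $n$-vertex graph $H$ with $\delta(H)\ge\alpha n$ and every $n$-vertex tree $T$ with $\Delta(T)\le\Delta$, w.h.p.\ $H\cup G(n,p)$ contains a copy of $T$.
\item If $np\le c\tau(n,\Delta)$, then there are such $H$ and $T$ for which w.h.p.\ $H\cup G(n,p)$ contains no copy of $T$.
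\end{enumerate}
\end{theorem}

Thus \eqref{eq:JK} does not extrapolate to growing $k$. It overestimates the threshold by a factor of order $\min\{k,\log\Delta\}$. For fixed $k\ge3$, Theorem~\ref{thm:main} recovers the result of Joos and Kim, so no gap remains between the two.

Let us see where $\tau$ comes from. If $H$ is complete bipartite, then every edge of $T$ changes sides unless it is a random edge. Consider a $b$-ary tree of height $h$. If the random graph has degrees at most $t$, then at most a fraction $ht/b$ of the leaves can avoid the side dictated by parity. Now glue together, at their roots, two complete trees of heights $j$ and $j+1$ with equally many leaves. Their branching numbers can be about $\Delta$ and $\Delta^{j/(j+1)}$. The result is forced to sit evenly on the two sides unless $t$ is of order $\Delta^{j/(j+1)}/j$. This quantity peaks at $j\approx\log\Delta$, but a tree of that height fits into $n$ vertices only when $k$ is at least about $\log\Delta$. For smaller $k$, the worst trees are those of height $k$ or $k+1$.

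For the upper bound, we delete $O(\tau)$ edges below each vertex of $T$, to be embedded in the random graph. We show that this can be done so that almost all vertices lie in components with one very small colour class. Such components can be embedded in $H$. For trees with many leaves, the difficulty is then to cover the last vertices exactly.

For this we use the key idea of Mao, Yuan and Zhou~\cite{MYZ26}, who determined the Hamiltonicity threshold of graphs perturbed by a random clique factor. They apply a deterministic criterion whose obstruction is an independent set. Such a set lies in the non-neighbourhood of any of its own vertices, so only $n$ sets need a concentration estimate. A joining estimate for the random edges does the rest. Our criterion is Hall's theorem, whose obstruction is a pair of sets with no edge between them. We trap one set of the pair in the common non-neighbourhood of boundedly many vertices of the other, much as in the Kleitman--Winston method~\cite{KW82}. This matters because the leaves may have only $n/\Delta$ parents, too few to support a union bound over all vertex sets.

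Several other ingredients come from earlier work. The division of $T$ into a low-degree part for the random graph and a part for $H$ follows~\cite{JK20}. So does the construction in Subsection~\ref{sec:lowlarge}, where we only track the dependence on $k$. The partition into super-regular pairs, and the pattern of the Hall argument in Subsection~\ref{sec:cut}, are from~\cite{KKS17}. The distinction between many leaves and many bare paths is from~\cite{Kri10}, and the swapping step in Subsection~\ref{sec:few} is from~\cite{BMPP20,BHKMPP19}. The main new point is the decomposition in Lemma~\ref{lem:pieces}. Together with the embedding procedure, it works with constants independent of both $\Delta$ and $k$.

The paper is arranged as follows. Section~\ref{sec:par} treats the parameter $\tau$ and the decomposition of trees, and Section~\ref{sec:random} sets up the random embedding. We prove the lower bound in Section~\ref{sec:lower} and the upper bound in Section~\ref{sec:upper}. Section~\ref{sec:conc} contains some remarks.

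\section{The parameter and the pieces}\label{sec:par}

Throughout, $n$ is large, $\Delta\to\infty$ and $\Delta\le n^{1/3}$, so $k\ge3$. We use the Chernoff and Azuma inequalities in their standard forms~\cite{JLR00}.

\begin{proposition}\label{prop:tau}
The following hold.
\begin{enumerate}
\item $\tau\ge n^{1/(k+1)}/k$ and $\tau\ge\Delta^{k+1}/(kn)$.
\item $\tau\ge\min\{\Delta^{1-1/j},n^{1/j}\}/j$ for every integer $j\ge1$.
\item $\Delta^{2/3}/3\le\tau\le\Delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both $n^{1/(k+1)}$ and $\Delta^{k+1}/n$ are at most $\Delta$. This gives (i) and the upper bound in (iii).

The function $x\mapsto\Delta^{1-1/x}/x$ increases up to $x=\log\Delta$, where it attains its maximum $\Delta/(e\log\Delta)$. This proves (ii) when $k\ge\log\Delta$. Suppose that $k<\log\Delta$. For $j\le k$ we have $\Delta^{1-1/j}/j\le\Delta^{1-1/k}/k\le n^{1/(k+1)}/k$, and for $j>k$ we have $n^{1/j}/j\le n^{1/(k+1)}/k$. This proves (ii). Taking $j=3$ gives the lower bound in (iii).
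\end{proof}

Our trees are rooted, and a \emph{leaf} is a vertex without children. We shall declare some edges \emph{cut} and the others \emph{kept}. A non-root vertex is called cut or kept according to the edge joining it to its parent. The \emph{pieces} are the components of the spanning forest of kept edges. The \emph{top} of a piece is its vertex nearest to the root, and depth within a piece is measured from its top.

\begin{lemma}\label{lem:pieces}
Let $0<\eta<1/2$, let $K$ be sufficiently large in terms of $\eta$, and put $D:=\lceil K\tau\rceil$. Let $T$ be a rooted $n$-vertex tree in which every vertex has at most $\Delta$ children. Then there is a set of cut edges with the following properties. Call a piece \emph{small} if it has at most $2n/D$ vertices and \emph{large} otherwise, and let $z$ be the total size of the small pieces.
\begin{enumerate}
\item A vertex with $t$ children has exactly $\min\{t,D\}$ cut children.
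\item Every large piece has at most $\eta z$ vertices.
\item Call a piece $Q$ \emph{lopsided} if one of its two colour classes has at most $\eta|Q|$ vertices. The pieces that are not lopsided have total size at most $\eta z$.
\end{enumerate}
In particular, every piece has at most $\eta n$ vertices, and the smaller colour classes of the pieces have total size at most $2\eta n$.
\end{lemma}

\begin{proof}
We work upwards from the leaves and define a number $s(v)$ for each vertex $v$. If $v$ has $t$ children, cut the $\min\{t,D\}$ children with the largest values of $s$. Then let $s(v)$ be $1$ plus the sum of $s$ over the kept children. Thus (i) holds, and a piece with top $v$ has $s(v)$ vertices.

Let $M(v)$ be the largest value of $s$ at a kept child of $v$, or $0$ if there is no kept child. There are fewer than $D/2$ large pieces. So if $M(v)>0$, then at least $D/2$ cut children of $v$ are tops of small pieces, each of size at least $M(v)$. Hence $\sum_vM(v)\le2z/D$.

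For a vertex $x$ of depth $j\ge1$ in a piece $Q$, put $g(x):=j|Q|^{-1/j}$, and put $g(x):=0$ for tops. Within a piece, $g$ increases with the depth. Let $v_0,\dots,v_j=x$ be the path from the top of $Q$ to $x$. The product of the ratios $s(v_i)/s(v_{i-1})$ is $s(x)/|Q|\ge1/|Q|$. By the inequality of arithmetic and geometric means,
\[
g(x)\le\sum_{i=1}^j\frac{s(v_i)}{s(v_{i-1})}\le\sum_{i=0}^{j-1}\frac{M(v_i)}{s(v_i)}.
\]
Each vertex $v$ occurs in the last sum for exactly $s(v)-1$ vertices $x$. Therefore
\begin{equation}\label{eq:key}
\sum_{x\in V(T)}g(x)\le\sum_{v}M(v)\le\frac{2z}{D}.
\end{equation}

We first prove (iii). Put $\eta':=\eta/3$. For a piece $Q$, let $j_Q\ge0$ be the least integer with $\Delta^{j_Q}\ge\eta'|Q|$. Fewer than $2\eta'|Q|$ vertices of $Q$ have depth less than $j_Q$. Call $x\in Q$ \emph{deep} if its depth $j$ exceeds $j_Q$. In that case $|Q|\le\min\{\Delta^{j-1}/\eta',n\}$, so Proposition~\ref{prop:tau}(ii) gives $g(x)\ge\eta'/\tau$. By \eqref{eq:key}, there are at most $2z/(\eta'K)$ deep vertices.

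If $Q$ has at most $\eta'|Q|$ deep vertices, then all but at most $\eta|Q|$ of its vertices have depth $j_Q$, and $Q$ is lopsided. So the pieces that are not lopsided have total size at most $2z/(\eta'^2K)\le\eta z$.

We now prove (ii). If $D\ge\Delta$, then all pieces are single vertices and hence small, so assume that $D<\Delta$. Let $Q$ be a large piece, and let $j$ be the least integer with $4\Delta^j\ge|Q|$. Since $|Q|>2n/\Delta\ge4\Delta^{k-2}$, we have $j\ge k-1\ge k/2$. At most $2\Delta^{j-1}<|Q|/2$ vertices of $Q$ have depth less than $j$. Consequently
\begin{equation}\label{eq:large}
\sum_{x\in Q}g(x)\ge\frac{|Q|}{2}\,j|Q|^{-1/j}\ge\frac{k|Q|}{16\Delta}.
\end{equation}
Summing over the large pieces, and using \eqref{eq:key} and Proposition~\ref{prop:tau}(i), we obtain
\begin{equation}\label{eq:nz}
n-z\le\frac{32\Delta z}{kD}\le\frac{32nz}{K\Delta^k}.
\end{equation}

If $j\ge k+1$, then $j|Q|^{-1/j}\ge(k+1)n^{-1/(k+1)}\ge1/\tau$. By \eqref{eq:key} and the first inequality in \eqref{eq:large}, we get $|Q|\le4z/K$.

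If $j\le k$, then $|Q|\le4\Delta^k$, and \eqref{eq:nz} gives $|Q|(n-z)\le128nz/K$. When $z\le n/2$, this yields $|Q|\le256z/K$. When $z>n/2$, it yields $|Q|^2\le|Q|(n-z)\le256z^2/K$. In all cases $|Q|\le\eta z$ for large $K$.

The last assertion follows from (ii) and (iii), since $z\le n$ and $D\to\infty$.
\end{proof}

The next lemma gives the three cases of the upper bound. A \emph{bare triple} is a descending path $x_1x_2x_3$ in which each vertex has exactly one child and forms a piece by itself.

\begin{lemma}\label{lem:three}
Let $\gamma>0$, and let $T$ be cut as in Lemma~\ref{lem:pieces}. Then at least one of the following holds.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item All but at most $11\gamma n$ vertices of $T$ are kept leaves.
\item $T$ has at least $\gamma n$ cut leaves.
\item $T$ has at least $\gamma n$ vertex-disjoint bare triples.
\end{enumerate}
\end{lemma}

\begin{proof}
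Suppose that (A) and (B) fail, and obtain $T^-$ by deleting the kept leaves. As $D\ge2$, a vertex with $0$, $1$ or at least $2$ children in $T$ has respectively $0$, $1$ or at least $2$ children in $T^-$. So $T^-$ has fewer than $\gamma n$ leaves, and fewer than $2\gamma n$ of its vertices have a number of children other than one.

The remaining vertices of $T^-$, at least $9\gamma n$ of them, form at most $2\gamma n$ maximal descending paths. In such a path, every vertex but the first is a piece by itself. A path with $t$ vertices therefore contains at least $(t-3)/3$ disjoint bare triples. Summing over the paths gives (C).
\end{proof}

\section{Random embeddings}\label{sec:random}

In this section $H$ is a graph on an $n$-vertex set $V$ with $\delta(H)\ge\alpha n$. Neighbours are taken in $H$ unless stated otherwise. We need the following decomposition into super-regular pairs.

\begin{lemma}[{Krivelevich, Kwan and Sudakov~\cite[Section 2.2.1]{KKS17}}]\label{lem:KKS}
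For every $\alpha'>0$ there is $\delta>0$ such that, for every $\eps>0$, there is $\rho>0$ with the following property. The vertex set of any sufficiently large graph $G$ with $\delta(G)\ge\alpha'|V(G)|$ can be partitioned into \emph{clusters} $V_1,\dots,V_m$, grouped into pairs $\{V_i,V_{i'}\}$, such that for every $i$:
\begin{enumerate}
\item $|V_i|\ge\rho|V(G)|$;
\item every vertex of $V_i$ has at least $\delta|V_{i'}|$ neighbours in $V_{i'}$;
\item there are at least $\delta|X||Y|$ edges between any $X\subseteq V_i$ and $Y\subseteq V_{i'}$ with $|X|\ge\eps|V_i|$ and $|Y|\ge\eps|V_{i'}|$.
\end{enumerate}
\end{lemma}

We fix $\delta\le\alpha/2$ as in this lemma for $\alpha'=\alpha/2$. We then fix $\eps:=\delta^2/100$ and the corresponding $\rho$. Note that $m\le1/\rho$.

A \emph{reserve} is a set $Z\subseteq V$ in which every vertex of $H$ has at least $\alpha|Z|/2$ neighbours. The set $V$ is a reserve, and w.h.p.\ so is a random set of any given linear size. We always partition the reserve into clusters by applying Lemma~\ref{lem:KKS} to $H[Z]$.

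\subsection{The procedure}

We generate the random edges in two rounds. Give each $u\in V$ an infinite list of independent uniform elements of $V$ and an independent Poisson variable $P_u$ of mean $np/4$. Let $R_1$ join $u$ to the first $P_u$ entries of its list, ignoring loops and repetitions. Then $R_1$ is distributed as $G(n,1-e^{-p/2})$. Let $R_2$ be an independent copy of $G(n,p/2)$. We may assume that $R_1\cup R_2\subseteq G(n,p)$.

Let $Z$ be a reserve with $|Z|\ge\zeta n$, and let $\eta,\beta>0$ be small in terms of $\alpha$ and $\zeta$. Let $T_0$ be a rooted tree on at most $n$ vertices. Suppose that it is cut into pieces of size at most $\eta n$, with at most $2D$ cut children at each vertex. We build an embedding $\ph$ of $T_0$ into $H\cup R_1$, taking the pieces in a fixed depth-first order. In each application we shall check that
\begin{equation}\label{eq:use}
\text{at most $\eps\rho|Z|$ vertices of $Z$ are ever used.}
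\end{equation}
Then at most $\eps|V_i|$ vertices of each cluster $V_i$ are used, and every vertex has at least $\alpha|Z|/4$ unused neighbours in $Z$.

Each piece $Q$ is assigned a \emph{rule} in advance. From the images chosen so far, the rule determines a \emph{target} of at least $\beta n$ unused vertices for the top of $Q$. It also says how to embed the rest of $Q$ along edges of $H$. The two main rules are as follows.

\medskip\noindent\emph{The cluster rule.} We are given a map $f$ that sends the two colour classes of $Q$ to $i$ and $i'$, for some $i$. The target for the top $x$ is the unused part of $V_{f(x)}$. The other vertices $x$ of $Q$ are embedded from the top down, each to a uniformly random unused vertex of $V_{f(x)}$ adjacent to the image of its parent. By \eqref{eq:use}, every choice is made from at least $\delta|V_{f(x)}|/2$ vertices.

\medskip\noindent\emph{The filling rule.} We are given a set $U$ of at least $\zeta n$ unused vertices outside $Z$. Let $Z^\circ$ be the unused part of $Z$. There are at least $\alpha|U||Z^\circ|/4$ edges between $U$ and $Z^\circ$. Repeatedly delete from this bipartite graph any vertex of $U$ of degree below $\alpha|Z^\circ|/8$ and any vertex of $Z^\circ$ of degree below $\alpha|U|/8$. This does not remove all the edges, so it leaves a subgraph of minimum degree at least $\alpha\zeta n/16\ge|Q|$. We embed $Q$ greedily in this subgraph, with the larger colour class in $U$ and the smaller in $Z^\circ$. The target is the side of the subgraph that is to receive the top.

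\medskip
The root of $T_0$ is mapped to a uniformly random vertex of its target. Now let $x$ be any other top, with parent $v$ and target $A$. Choose a uniformly random set $A'\subseteq A$ of size $\lceil\beta n\rceil$. Read new entries from the list of $\ph(v)$ until an entry $y\in A'$ appears, and let $G_x$ be the number of entries read.

If $y$ is among the first $P_{\ph(v)}$ entries of the list, then $\ph(v)y\in E(R_1)$. We put $\ph(x):=y$ and follow the rule. Otherwise the piece is \emph{blocked}. We then ignore its rule and embed it greedily in $Z$, using edges of $H$ both inside the piece and for the edge $vx$.

We call the variables $G_x$ and $P_{\ph(v)}$ the \emph{clocks}. They determine which pieces are blocked. If the procedure cannot continue as described, we stop it and sample the remaining clocks independently.

\begin{lemma}\label{lem:blocked}
Let $np\ge C_0D$, where $C_0$ is sufficiently large in terms of $\beta$. Then w.h.p.\ the blocked pieces have at most $n/D^2$ vertices in total. Moreover, given all the clocks and all previous images, the top of each unblocked piece is uniformly distributed on its target.
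\end{lemma}

\begin{proof}
Given the history, $G_x$ is geometric with parameter $\lceil\beta n\rceil/n$, and $y$ is uniform on $A$ and independent of $G_x$. Likewise, $P_{\ph(v)}$ is a fresh Poisson variable when $v$ is embedded. Thus each clock has a fixed law and is independent of everything revealed before it. This proves the second assertion.

A child of $v$ can be the top of a blocked piece only if a sum of at most $2D$ independent geometric clocks exceeds $P_{\ph(v)}$. In that case either $P_{\ph(v)}<np/8$, or there are fewer than $2D$ successes in $\lfloor np/8\rfloor$ trials with success probability at least $\beta$. By Chernoff's inequality, this has probability at most $e^{-D}$ for large $C_0$. The expected total size of the blocked pieces is therefore at most $ne^{-D}$. Since $D\to\infty$, Markov's inequality completes the proof.
\end{proof}

From now on we condition on clocks that satisfy the conclusion of Lemma~\ref{lem:blocked}. In particular, the set of blocked pieces is fixed.

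\subsection{Non-neighbourhoods}

The next lemma controls the edgeless pairs that arise from Hall's theorem. Its second part concerns exponentially many sets, but needs only polynomially many concentration estimates.

\begin{lemma}\label{lem:spread}
Assume \eqref{eq:use}, and fix a cluster $V_i$. Give fixed weights in $[0,L]$, where $L>0$, to the vertices that the cluster rule embeds in $V_i$. Suppose that the total weight $W$ is at least $Ln^{3/5}$. Then w.h.p.\ the following hold.
\begin{enumerate}
\item For every $y\in V$ with at least $\delta|V_i|$ neighbours in $V_i$, the weight mapped into $N_H(y)$ is at least $\delta^2W/2$.
\item For every $Y\subseteq V_{i'}$ with $|Y|\ge\eps|V_{i'}|$, the weight mapped to vertices with no neighbour in $Y$ is at most $\delta W/10$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $U\subseteq V_i$ with $|U|\le\eps|V_i|$. Given the past, each weighted vertex lands in $U$ with probability at most $2\eps/\delta$. The squares of the weights sum to at most $LW$. By Azuma's inequality, the weight mapped into $U$ is at most
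\begin{equation}\label{eq:smallset}
(2\eps/\delta+\eps)W\le\delta W/10,
\end{equation}
except with probability $\exp(-\Omega(W/L))$.

For (ii), choose vertices of $Y$ one at a time, and let $U$ be their common non-neighbourhood in $V_i$. While $|U|\ge\eps|V_i|$, Lemma~\ref{lem:KKS}(iii) supplies a vertex of $Y$ adjacent to at least $\delta|U|$ vertices of $U$, and we choose it next. After at most $t:=\lceil\delta^{-1}\log(1/\eps)\rceil$ steps we have $|U|<\eps|V_i|$. The set $U$ contains every vertex of $V_i$ with no neighbour in $Y$. At most $(n+1)^t$ sets $U$ arise in this way, so (ii) follows from \eqref{eq:smallset} and a union bound.

For (i), fix $y$ and put $U:=N_H(y)\cap V_i$. Let $B$ be the set of vertices of $V_{i'}$ with fewer than $\delta|U|$ neighbours in $U$. By Lemma~\ref{lem:KKS}(iii), $|B|<\eps|V_{i'}|$.

Transfer the weight of each vertex that is not a top to its parent, which the cluster rule embeds in $V_{i'}$. The transferred weights are at most $L\Delta$. The argument for \eqref{eq:smallset} shows that at most $\delta W/10$ of this weight is mapped into $B$, except with probability $\exp(-\Omega(W/(L\Delta)))$.

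Now suppose that a weighted vertex is a top, or that its parent was mapped outside $B$. Given the past, it lands in $U$ with probability at least $(\delta|U|-\eps|V_i|)/|V_i|\ge\delta^2-\eps$. By Azuma's inequality again, the weight mapped into $U$ is at least
\[
(\delta^2-\eps)(1-\delta/10)W-\eps W\ge\delta^2W/2,
\]
except with probability $\exp(-\Omega(W/(L\Delta)))$. As $W/(L\Delta)\ge n^{4/15}$, a union bound over $y$ proves (i).
\end{proof}

\section{The lower bound}\label{sec:lower}

We prove Theorem~\ref{thm:main}(ii), with $c>0$ small in terms of $\alpha$. The host is a complete bipartite graph $K_{A,B}$, and $R:=G(n,p)$.

Suppose that a complete $b$-ary tree of height $h$ is embedded in $K_{A,B}\cup R$ on vertices of $R$-degree at most $t$. Every edge inside $A$ or $B$ belongs to $R$. For each of the $h$ levels, such edges lie above at most a fraction $t/b$ of the leaves. Hence:
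\begin{quote}
$(*)$ All but a fraction $ht/b$ of the leaves lie in the same part as the root if $h$ is even, and in the other part if $h$ is odd.
\end{quote}

\subsection{The case \texorpdfstring{$k\ge\log\Delta$}{of large k}}

Let $|A|=\lceil\alpha n\rceil$, and put
\[
j:=\lfloor(\log\Delta)/2\rfloor,\qquad a:=\lfloor\Delta/3\rfloor,\qquad b:=\lfloor a^{j/(j+1)}\rfloor.
\]
Since $a^{1/(j+1)}\le e^2$, we have $b\ge\Delta/25$ and $b^{j+1}=(1-o(1))a^j$.

Let $F$ consist of a complete $a$-ary tree of height $j$ and a complete $b$-ary tree of height $j+1$ with a common root. Then $|F|=(2+o(1))a^j\le\Delta^j\le\sqrt n$. To form $T$, take $\lfloor n/|F|\rfloor$ copies of $F$, join their roots in a path, and attach the remaining vertices as a path hanging from a leaf. We have $\Delta(T)\le a+b+2\le\Delta$.

Put $t:=2c\Delta/\log\Delta\ge2np$. A given vertex has $R$-degree above $t$ with probability at most $e^{-t/6}$. Since $|F|\le e^{\log^2\Delta}$, this is $o(1/|F|)$. By Markov's inequality, w.h.p.\ only $o(n/|F|)$ vertices have $R$-degree above $t$.

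In any embedding of $T$, almost all copies of $F$ therefore avoid these vertices. Apply $(*)$ to the two halves of such a copy. Their heights have opposite parities and $(j+1)t/b\le50c$, so the copy has at least $(1-50c-o(1))a^j$ vertices in $A$. Thus $|A|\ge(1/2-25c-o(1))n$. This is a contradiction for small $c$.

\subsection{The case \texorpdfstring{$k<\log\Delta$}{of small k}}\label{sec:lowlarge}

Let $|A|=\lfloor n/2\rfloor$. In this case $\log\Delta\ge\sqrt{\log n}-1$, so $\tau/\log n\to\infty$ by Proposition~\ref{prop:tau}(iii).

If $\tau=n^{1/(k+1)}/k$, put $h:=k+1$ and $r:=1$. Otherwise put $h:=k$, and let $r$ be the least odd integer with $r\ge n/\Delta^k$, so that $r\le3n/\Delta^k$. In both cases $x:=(n/r)^{1/h}$ satisfies
\[
x\le\Delta\qquad\text{and}\qquad x/(hr)\ge\tau/6.
\]
Let $b:=\lfloor x\rfloor-2$. The complete $b$-ary tree of height $h$ has at most $(b+1)^h\le n/r$ vertices. Its number of leaves is at least
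\[
\frac nr\Bigl(1-\frac{3h}{x}\Bigr)\ge\frac nr\Bigl(1-\frac1{10r}\Bigr).
\]
Form $T$ from $r$ copies of this tree by joining their roots in a path and hanging the remaining vertices as a path from a leaf. Then $\Delta(T)\le b+2\le\Delta$.

Put $t:=b/(10hr)\ge\tau/70$. If $c\le1/140$, then $np\le t/2$, and w.h.p.\ $R$ has maximum degree at most $t$. In any embedding of $T$, at least $(r+1)/2$ copies have their roots in the same part, since $r$ is odd. By $(*)$, one of the two parts then has at least
\[
\frac{r+1}{2}\cdot\frac nr\Bigl(1-\frac1{10r}\Bigr)^2\ge\frac n2+\frac{3n}{10r}>\Bigl\lceil\frac n2\Bigr\rceil
\]
vertices. This contradiction completes the proof of Theorem~\ref{thm:main}(ii).\qed

\section{The upper bound}\label{sec:upper}

We prove Theorem~\ref{thm:main}(i). Put $\gamma:=\eps\rho/12$. Each subsection below specifies its own $\zeta$, depending only on $\alpha$. We choose $\eta$ and $\beta$ small enough for all three subsections, then $K$ as in Lemma~\ref{lem:pieces}, and finally $C_0$ sufficiently large. Let $D:=\lceil K\tau\rceil$. By monotonicity we may take $np=C_0D$.

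Root $T$ arbitrarily and cut it using Lemma~\ref{lem:pieces}. We treat the three cases of Lemma~\ref{lem:three} in turn.

In the first two cases, we embed all of $T$ except a set $\Lambda$ of leaves. The set $Y$ of unused vertices then has size $|\Lambda|$. Join $x\in\Lambda$ to $y\in Y$ if the image of the parent of $x$ is adjacent to $y$ in $H\cup R_2$. A perfect matching of this bipartite graph completes the embedding. By Hall's theorem, if there is no perfect matching, then there are sets $X\subseteq\Lambda$ and $Y'\subseteq Y$ with no edge between them such that
\begin{equation}\label{eq:hall}
|X|+|Y'|>|\Lambda|=|Y|.
\end{equation}
We call $(X,Y')$ an \emph{obstruction}. Both of its sets are non-empty.

\subsection{Many kept leaves}\label{sec:kept}

Assume (A), and take $Z:=V$ and $\zeta:=1$. We first distribute the pieces among the clusters.

\begin{lemma}\label{lem:assign}
There is a map $f\colon V(T)\to[m]$ that sends the two colour classes of each piece to partner indices and satisfies
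\[
\sum_i\bigl||f^{-1}(i)|-|V_i|\bigr|\le\frac{8n}{\rho D}.
\]
\end{lemma}

\begin{proof}
We assign one piece at a time. Let $r_i$ be $|V_i|$ minus the number of vertices assigned to $i$ so far. Let $r:=\sum_ir_i$ be the number of unassigned vertices.

First assign the pieces that are not lopsided arbitrarily. They have at most $\eta n$ vertices in total, so afterwards
\begin{equation}\label{eq:inv}
r_i\ge\rho r/2\qquad\text{for all }i.
\end{equation}
Then take the large lopsided pieces, followed by the small ones. For each such piece $Q$, choose $i$ with $r_i$ maximal. Send the larger colour class to $i$ and the smaller one to $i'$.

If $|Q|\le\rho r/2$, this preserves \eqref{eq:inv}. Indeed, $r_i\ge r/m\ge\rho r$ before the step, while $r_{i'}$ drops by at most $\eta|Q|\le\rho|Q|/2$.

For a large piece, $|Q|\le\eta z$ and $r\ge(1-\eta)z$ by Lemma~\ref{lem:pieces}, so $|Q|\le\rho r/2$. For a small piece, the same inequality holds as long as $r\ge4n/(\rho D)$. We therefore reach a stage at which $r<4n/(\rho D)$ and all $r_i$ are non-negative. Assigning the remaining pieces arbitrarily proves the lemma.
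\end{proof}

Run the procedure on $T$ with the cluster rule given by $f$, but skip the kept leaves of the unblocked pieces. Let $\Lambda$ be the set of skipped leaves. At most $11\gamma n+n/D^2\le\eps\rho n$ vertices are used, so \eqref{eq:use} holds.

Put $\Lambda_i:=\Lambda\cap f^{-1}(i)$ and $Y_i:=Y\cap V_i$. The parents of $\Lambda_i$ are embedded in $V_{i'}$. Only vertices of blocked pieces can be embedded outside the clusters prescribed by $f$, so Lemma~\ref{lem:assign} gives
\begin{equation}\label{eq:xi}
\sum_i\bigl||\Lambda_i|-|Y_i|\bigr|\le\xi:=\frac{10n}{\rho D}=O\bigl(n/\Delta^{2/3}\bigr).
\end{equation}
In particular, $\xi\le\eps|V_i|$, $|Y_i|\ge(1-\eps)|V_i|$, and $(1-2\eps)|V_i|\le|\Lambda_i|\le(1+\eps)|V_i|$.

For each $i$, weight every vertex by its number of children in $\Lambda_i$. Lemma~\ref{lem:spread} applies to the cluster $V_{i'}$, with $L=\Delta$ and $W=|\Lambda_i|$. Fix an outcome $\ph$ for which its conclusions hold for all $i$.

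Next we reveal $R_2$. Let $s:=\lceil\rho n/(2\Delta)\rceil$. We claim that w.h.p.
\begin{equation}\label{eq:join}
\text{every set of $s$ used vertices has at least $\xi$ $R_2$-neighbours in each $Y_j$.}
\end{equation}
Since $p/2\ge\sqrt\Delta/n$, the number of $R_2$-neighbours of a fixed set in $Y_j$ is binomial with mean $\Omega(n/\sqrt\Delta)$. This mean is much larger than $\xi$, so the failure probability is $\exp(-\Omega(n/\sqrt\Delta))$. There are only $\binom ns=\exp(O(n\log\Delta/\Delta))$ sets, and the claim follows.

Suppose that $(X,Y')$ is an obstruction, and write $X_i:=X\cap\Lambda_i$ and $Y'_i:=Y'\cap V_i$. We show that
\begin{equation}\label{eq:local}
|X_i|+|Y_i'|<|Y_i|-\xi\qquad\text{whenever $X_i$ and $Y'_i$ are both non-empty.}
\end{equation}
First let $|Y_i'|<\eps|V_i|$. Applying Lemma~\ref{lem:spread}(i) to any vertex of $Y_i'$ gives $|X_i|\le(1-50\eps)|\Lambda_i|$. Now let $|Y_i'|\ge\eps|V_i|$. Then Lemma~\ref{lem:spread}(ii) gives $|X_i|\le\delta|V_i|/2$. Also $|Y_i'|\le(1-\delta)|V_i|$, because $Y_i'$ avoids the neighbourhood of a vertex of $V_{i'}$. Either way $|X_i|+|Y_i'|\le(1-48\eps)|V_i|$, which proves \eqref{eq:local}.

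Put $\sigma_i:=|X_i|+|Y_i'|-|Y_i|$. We have $\sigma_i\le\bigl||\Lambda_i|-|Y_i|\bigr|$ for every $i$. This is immediate if $X_i$ or $Y_i'$ is empty, and follows from \eqref{eq:local} otherwise. Since $\sum_i\sigma_i>0$ by \eqref{eq:hall}, it follows from \eqref{eq:xi} that $\sigma_i>-\xi$ for all $i$. By \eqref{eq:local}, for each $i$ one of $X_i,Y_i'$ is empty and the other has more than $|Y_i|-\xi$ elements.

Choose $i$ and $j$ with $X_i\ne\emptyset$ and $Y'_j\ne\emptyset$. Then $|X_i|\ge\rho n/2$, so the leaves in $X_i$ have at least $s$ parents. The $R_2$-neighbours in $Y_j$ of the images of these parents all lie in $Y_j\setminus Y_j'$, which has fewer than $\xi$ elements. This contradicts \eqref{eq:join}, so the embedding can be completed.

\subsection{Many cut leaves}\label{sec:cut}

Assume (B). Let $\Lambda$ be a set of at least $\gamma n/2$ cut leaves whose distances from the root have the same parity. Let $w(v)\le D$ be the number of children of $v$ in $\Lambda$. Put
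\[
\zeta:=\gamma/8,\qquad N:=\lfloor\alpha\zeta n/(8D)\rfloor,\qquad\theta:=\eps\rho^2\zeta/8,
\]
and take a reserve $Z$ of size $\lceil\zeta n\rceil$.

The leaves in $\Lambda$ have at least $\gamma n/(2D)\ge N$ parents. \emph{Mark} $N$ parents with the largest values of $w$, and let $\omega\ge1$ be the least value of $w$ at a marked vertex. Every unmarked vertex has at most $\omega$ children in $\Lambda$.

We want to spread the marked vertices over all the clusters. They may all lie in one piece, so we first cut some more edges.

\begin{lemma}\label{lem:refine}
Further edges of $T-\Lambda$ can be cut so that every vertex has at most $2D$ cut children and every piece contains at most $\eta n/D$ marked vertices.
\end{lemma}

\begin{proof}
If $2D>\Delta$, cut all edges. Otherwise, add new leaves to $T-\Lambda$ until every marked vertex has at least $2D$ children. This adds at most $2DN\le|\Lambda|$ vertices. Hang a path from a leaf to obtain a tree $T'$ with exactly $n$ vertices, each with at most $\Delta$ children.

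Apply Lemma~\ref{lem:pieces} to $T'$. Every piece of $T'$ has at most $\eta n$ vertices, and every marked vertex has at least $D$ kept children in its own piece. So a piece of $T'$ contains at most $\eta n/D$ marked vertices. It now suffices to cut, in addition, all edges of $T-\Lambda$ that are cut in $T'$.
\end{proof}

We work with these refined pieces of $T_0:=T-\Lambda$. They still have size at most $\eta n$, and their smaller colour classes still have total size at most $2\eta n$.

Call a piece $Q$ \emph{rich} if it contains at least $N|Q|/(2n)$ marked vertices. The rich pieces contain at least $N/2$ marked vertices altogether, and each contains at most $\eta n/D\le\theta N$. We can therefore choose disjoint families $\mathcal Q_1,\dots,\mathcal Q_m$ of rich pieces, each family containing between $\theta N$ and $2\theta N$ marked vertices. Their total size is at most $4m\theta n\le\eps\rho|Z|/2$.

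Run the procedure on $T_0$. For a piece in $\mathcal Q_i$, use the cluster rule with the marked vertices sent to $V_i$. This is possible because they lie in one colour class. For every other piece, use the filling rule with $U$ the set of all unused vertices outside $Z$. We always have $|U|\ge|\Lambda|-|Z|\ge\zeta n$. At most $\eps\rho|Z|/2+2\eta n+n/D^2$ vertices of $Z$ are used, so \eqref{eq:use} holds.

The unblocked pieces of $\mathcal Q_i$ contain at least $\theta N-n/D^2\ge\theta N/2\ge n^{3/5}$ marked vertices. Give each of these weight $1$. Every $y\in V$ has at least $\alpha|Z|/2$ neighbours in $Z$, and hence at least $\delta|V_i|$ neighbours in some cluster $V_i$. By Lemma~\ref{lem:spread}(i), w.h.p.
\begin{equation}\label{eq:marked}
\text{every $y\in V$ is adjacent to the images of at least $\delta^2\theta N/4$ marked vertices.}
\end{equation}

Suppose that $(X,Y')$ is an obstruction. The image of the parent of any leaf in $X$ has at least $\alpha\zeta n/4$ neighbours in $Y$, none of them in $Y'$. By \eqref{eq:hall}, $|X|>\alpha\zeta n/4$. The marked vertices have at most $DN\le\alpha\zeta n/8$ children in $\Lambda$. So the set $S$ of images of parents of $X$ satisfies $|S|\ge\alpha\zeta n/(8\omega)$.

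On the other hand, applying \eqref{eq:marked} to a vertex of $Y'$ shows that $|\Lambda\setminus X|\ge\delta^2\theta N\omega/4$. By \eqref{eq:hall}, $|Y'|>\delta^2\theta N\omega/4$. Multiplying the two bounds, we obtain
\[
|S||Y'|\ge c_0n^2/D,
\]
where $c_0>0$ depends only on $\alpha$.

Two fixed disjoint sets satisfying this inequality have no $R_2$-edge between them with probability at most $\exp(-c_0C_0n/2)$. There are at most $4^n$ pairs of sets. For large $C_0$, w.h.p.\ every such pair is joined in $R_2$. So there is no obstruction, and the embedding can be completed.

\subsection{Many bare triples}\label{sec:few}

Assume (C), and fix at least $\gamma n$ disjoint bare triples. The three vertices of a triple are consecutive in the depth-first order of the pieces. \emph{Select} the first $t:=\lfloor\alpha\gamma n/12\rfloor$ triples in this order. At least $2\gamma n$ vertices of $T$ come after them.

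Put $\zeta:=\alpha^4\gamma/20000$, and take disjoint reserves $Z$ and $Z_1$ of sizes $\lceil\zeta n\rceil$ and $\lceil\gamma n\rceil$. Let $T_0$ be the subtree formed by the longest initial sequence of pieces with at most $(1-3\zeta)n$ vertices. It contains all the selected triples and misses at most $4\zeta n$ vertices of $T$.

Run the procedure on $T_0$ with reserve $Z$. For a vertex of a selected triple, the target is the unused part of $Z_1$. For all other pieces we use the filling rule. Until the last selected triple is embedded, $U$ consists of the unused vertices outside $Z\cup Z_1$. Afterwards it consists of the unused vertices outside $Z$. In both periods $|U|\ge\zeta n$. At most $2\eta n+n/D^2$ vertices of $Z$ are used, so \eqref{eq:use} holds.

For $u,y\in V$, call a selected triple $x_1x_2x_3$ \emph{good for $(u,y)$} if
\[
\ph(x_2)\in N_H(u)\qquad\text{and}\qquad\ph(x_1),\ph(x_3)\in N_H(y).
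\]
While the selected triples are being embedded, at most $3t\le\alpha|Z_1|/4$ vertices of $Z_1$ are used. So every vertex has at least $\alpha|Z_1|/4$ unused neighbours in $Z_1$.

At least $t/2$ selected triples contain no blocked piece. Given the past, each of them is good for $(u,y)$ with probability at least $(\alpha/4)^3$. By Chernoff's inequality and a union bound, w.h.p.\ every pair $(u,y)$ has at least $\alpha^3t/256>4\zeta n$ good triples.

We now add the vertices of $T-T_0$ one at a time, parents before children. Let $x$ be the next vertex, let $u$ be the image of its parent, and let $y$ be any unused vertex. Take a triple $x_1x_2x_3$ that is good for $(u,y)$ and was not taken before. Map $x$ to the current image of $x_2$, and move $x_2$ to $y$.

The only neighbours of $x_2$ in $T$ are $x_1$ and $x_3$, so the result is again an embedding. The other selected triples are unchanged. There are at most $4\zeta n$ steps, so a suitable triple is always available, and we end with an embedding of $T$.

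\medskip
In each of the three cases, w.h.p.\ $T$ embeds in $H\cup R_1\cup R_2$. Since $C_0D\le C_0(K+1)\tau$, this proves Theorem~\ref{thm:main}(i) with $C:=C_0(K+1)$.\qed

\section{Concluding remarks}\label{sec:conc}

Together with~\cite{KKS17} and~\cite{JK20}, Theorem~\ref{thm:main} gives the order of the threshold for a prescribed spanning tree at every growth rate of the maximum degree, from bounded up to a small multiple of $n/\log n$. In every range, the lower bound is witnessed by a complete bipartite host. Our constant $C$ depends on $\alpha$ through the regularity lemma, and we have not tried to optimise it.

The embedding in Section~\ref{sec:random} reveals the random edges in an order that depends on $T$. It therefore does not place all trees in a single perturbed graph. Such a statement is known for bounded degrees~\cite{BHKMPP19}, which suggests the following question.

\begin{question}
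Let $\Delta\to\infty$ and $\Delta\le n^{1/3}$. Is there $C=C(\alpha)$ such that, if $\delta(H)\ge\alpha n$ and $np\ge C\tau(n,\Delta)$, then w.h.p.\ $H\cup G(n,p)$ contains all $n$-vertex trees of maximum degree at most $\Delta$ simultaneously?
\end{question}

\begin{thebibliography}{99}

\bibitem{BFM03}
T.~Bohman, A.~Frieze and R.~Martin.
How many random edges make a dense graph Hamiltonian?
\emph{Random Structures Algorithms}, 22:33--42, 2003.

\bibitem{BHKMPP19}
J.~B\"ottcher, J.~Han, Y.~Kohayakawa, R.~Montgomery, O.~Parczyk and Y.~Person.
Universality for bounded degree spanning trees in randomly perturbed graphs.
\emph{Random Structures Algorithms}, 55:854--864, 2019.

\bibitem{BMPP20}
J.~B\"ottcher, R.~Montgomery, O.~Parczyk and Y.~Person.
Embedding spanning bounded degree graphs in randomly perturbed graphs.
\emph{Mathematika}, 66:422--447, 2020.

\bibitem{JLR00}
S.~Janson, T.~{\L}uczak and A.~Ruci\'nski.
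\emph{Random Graphs}. Wiley, 2000.

\bibitem{JK20}
F.~Joos and J.~Kim.
Spanning trees in randomly perturbed graphs.
\emph{Random Structures Algorithms}, 56:169--219, 2020.

\bibitem{KW82}
D.~J. Kleitman and K.~J. Winston.
On the number of graphs without 4-cycles.
\emph{Discrete Math.}, 41:167--172, 1982.

\bibitem{KSS01}
J.~Koml\'os, G.~N. S\'ark\"ozy and E.~Szemer\'edi.
Spanning trees in dense graphs.
\emph{Combin. Probab. Comput.}, 10:397--416, 2001.

\bibitem{Kri10}
M.~Krivelevich.
Embedding spanning trees in random graphs.
\emph{SIAM J. Discrete Math.}, 24:1495--1500, 2010.

\bibitem{KKS17}
M.~Krivelevich, M.~Kwan and B.~Sudakov.
Bounded-degree spanning trees in randomly perturbed graphs.
\emph{SIAM J. Discrete Math.}, 31:155--171, 2017.

\bibitem{MYZ26}
D.~Mao, F.~Yuan and W.~Zhou.
Pancyclicity of graphs perturbed by a random $F$-factor.
arXiv:2606.02160, 2026.

\bibitem{Mon19}
R.~Montgomery.
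Spanning trees in random graphs.
\emph{Adv. Math.}, 356:106793, 2019.

\bibitem{MP26}
P.~Morawski and K.~Petrova.
Randomly perturbed digraphs also have bounded-degree spanning trees.
\emph{Electron. J. Combin.}, 33(2), 2026.

\end{thebibliography}

\end{document}
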